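# The $p$-Integrality of Hypergeometric Mirror Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Movasati and Shokri on the primes at which a hypergeometric mirror map is integral: Dwork's sufficient condition is also necessary, at every prime not dividing the denominators of the parameters. When it fails, the powers of $p$ in the denominators grow exponentially along a subsequence. More generally, we determine which products of powers of mirror maps of a given order are $p$-integral.

## 1 Introduction

The *hypergeometric operator* with *parameters* $a=(a_1,\dots,a_n)$ is
$$L_a:=\theta^n-z(\theta+a_1)\cdots(\theta+a_n),\qquad \theta:=z\frac{d}{dz}.$$
Its solutions at the origin are obtained from the series
$$y_a(\varepsilon):=\sum_{k\ge0}A_a(k;\varepsilon)\,z^{k+\varepsilon},\qquad A_a(k;\varepsilon):=\prod_{i=1}^n\frac{(a_i+\varepsilon)_k}{(1+\varepsilon)_k},$$
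where $(\gamma)_k=\gamma(\gamma+1)\cdots(\gamma+k-1)$. Indeed $L_a\,y_a(\varepsilon)=\varepsilon^nz^\varepsilon$, so the coefficients of $1,\varepsilon,\dots,\varepsilon^{n-1}$ form a basis of solutions. We write
$$y_a(\varepsilon)=F_a+\varepsilon Y_a+O(\varepsilon^2),\qquad Y_a=G_a+F_a\log z .$$
The *mirror map* of $L_a$ is the power series
$$q_a:=z\exp(\tau_a),\qquad \tau_a:=G_a/F_a .$$

Our parameters are rational numbers in $(0,1)$. Tuples are considered up to order, with multiplicities. A prime $p$ is *good* if it divides none of the denominators of the $a_i$, and a series is *$p$-integral* if it lies in $\mathbb Z_p[[z]]$.

The coefficients of $G_a$ involve harmonic sums, so there is no obvious reason for $q_a$ to be $p$-integral. Dwork [Dwo69, Dwo73] found congruences that explain why it sometimes is. They were later developed, with a view to mirror symmetry, by Lian and Yau [LY98], Zudilin [Zud02], Krattenthaler and Rivoal [KR10], and Delaygue, Rivoal and Roques [DRR17]. They involve the *Dwork map* $\mathfrak D:\mathbb Z_p\to\mathbb Z_p$, defined by $p\,\mathfrak D\gamma-\gamma\in\{0,\dots,p-1\}$ and applied to tuples entry by entry. In 2013, Movasati and Shokri predicted that these congruences account for every case of integrality.

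**Conjecture** ([MS13, Conjecture 1]). *Let $p$ be a good prime. Then $q_a$ is $p$-integral if and only if $\mathfrak Da=a$, or $n=2$ and $\mathfrak Da=1-a$.*

They proved that the condition is sufficient, and that integrality implies $\tau_a\equiv\tau_{\mathfrak Da}\pmod p$. Now $\mathfrak Da$ depends only on the class of $p$ modulo the common denominator of the $a_i$. Hence this congruence becomes an equality if it holds for infinitely many primes in a class. Roques [Roq14] classified the equalities between mirror maps, so the conjecture is known, for each $a$, outside a finite set of primes depending on $a$.

That argument needs $p$ to vary. To our knowledge, the conjecture at an arbitrary fixed prime has remained open. No bounded number of coefficients can decide it (see Subsection 4.3).

**Our contributions.** We prove the conjecture for all $n$ and all good primes, including $p=2$ (Theorem 4.4). It follows from a stronger statement: for $n\ge2$, the distinct series $\tau_a$ are linearly independent over $\mathbb Q_p$ modulo series with bounded coefficients (Theorem 4.2). This also identifies the $p$-integral products of powers of mirror maps, and shows that all other products have $p$-adic radius of convergence less than $1$ (Theorem 4.3).

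We start from an exact formula for the sections of $y_a(\varepsilon)$ (Subsection 2.1). Given a bounded linear combination of the $\tau_a$, we extract the coefficients whose index is divisible by $p^j$ and let $j$ go to infinity. This produces a differential relation with overconvergent coefficients (Subsection 2.3). We then use Christol's transfer theorem to replace these coefficients by rational functions (Section 3), and we exclude the resulting relation by monodromy (Subsection 4.1).

The limiting step is in the spirit of Katz's work on expansion coefficients [Kat85] and of the theorems of de Jong [dJ98] and Tsuzuki [Tsu23] on extreme slopes of $F$-isocrystals, although we do not use their results. The last step is a variant of the Goursat–Kolchin–Ribet argument [Kat90, §1.8]. Differential Galois groups were already applied to mirror maps in [Roq14].

## 2 Sections (the $p$-adic side)

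Throughout the article we fix a prime $p$. We let $\mathcal P_n$ be the set of unordered $n$-tuples of elements of $\mathbb Z_{(p)}\cap(0,1)$. For $a\in\mathcal P_n$ we have $F_a\in1+z\mathbb Z_p[[z]]$, because $(\gamma)_k/k!=\pm\binom{-\gamma}{k}$ lies in $\mathbb Z_p$ when $\gamma$ does. We call a series *bounded* if it lies in $\mathbb Z_p[[z]][1/p]$.

For $d$ prime to $p$, the Dwork map acts on $\frac1d\mathbb Z\cap(0,1)$ as division by $p$ modulo $1$. Hence it permutes $\mathcal P_n$ with finite orbits, and it commutes with $a\mapsto1-a$.

We say that $a$ and $b$ are *equivalent*, and write $a\sim b$, if $a=b$, or if $n=2$ and $b=1-a$. Equivalent tuples satisfy $\tau_a=\tau_b$. Indeed, for $n=2$, Euler's transformation says that multiplication by $(1-z)^{1-a_1-a_2}$ takes solutions of $L_{1-a}$ to solutions of $L_a$. Looking at the first terms, we see that it takes $(F_{1-a},Y_{1-a})$ to $(F_a,Y_a)$.

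### 2.1 An exact formula

Modulo $p$, the sections of a hypergeometric series are again hypergeometric, with parameters given by the Dwork map; see [Dwo69] and, for general parameters, [CF26, §3.2]. We need an exact version that retains the variable $\varepsilon$.

**Proposition 2.1.** *Let $a\in\mathcal P_n$ and $j\ge1$. There exist series $g_r\in\mathbb Z_p[[X]]$, for $0\le r<p^j$, such that $g_0(0)=1$ and*
$$g_0(p\eta)\,A_a(p^jk+r;\,p^j\eta)=g_r(pk+p\eta)\,A_{\mathfrak D^ja}(k;\eta)\tag{1}$$
*in $\mathbb Q_p[[\eta]]$, for all $k\ge0$.*

*Proof.* The statement is multiplicative in the parameters, so it suffices to prove it for a single parameter $\gamma\in\mathbb Z_p$.

We first take $\gamma=m+1$ with $m\ge0$ an integer, and set $b_m(T):=\prod_{i=1}^m(1+T/i)$. For every integer $r\ge0$,
$$b_m(T+r)=b_m(T)\,\frac{(m+1+T)_r}{(1+T)_r}.\tag{2}$$
In particular $A_\gamma(k;\varepsilon)=b_m(k+\varepsilon)/b_m(\varepsilon)$. We also have
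$$b_m(pT)=b_{\lfloor m/p\rfloor}(T)\prod_{i\le m,\ p\nmid i}(1+pT/i).$$
If $r<p$, then $(1+pT)_r$ is invertible in the ring $\mathbb Z_p[[pT]]$. By (2), the polynomial $b_m(pT+r)$ is therefore a multiple of $b_{\lfloor m/p\rfloor}(T)$ in this ring. The ring is stable under the substitutions $T\mapsto p^iT+r'$ with $i\geq 0$ and $r'\in\mathbb Z$. Induction on $j$ thus gives
$$b_m(p^jT+r)=g_r(pT)\,b_{\lfloor m/p^j\rfloor}(T)\qquad(0\le r<p^j),$$
with $g_r\in\mathbb Z_p[[X]]$ and $g_0(0)=1$. We evaluate this identity at $T=k+\eta$, and divide by the identity for $r=0$ evaluated at $T=\eta$. Since $\mathfrak D^j(m+1)=\lfloor m/p^j\rfloor+1$, we obtain (1).

A general $\gamma\in\mathbb Z_p$ is a limit of positive integers. The ring $\mathbb Z_p[[X]]$ is compact for coefficientwise convergence, so we may assume that the corresponding $g_r$ converge. Each coefficient in $\eta$ of either side of (1) is continuous in $\gamma$, $g_0$ and $g_r$. Hence (1) passes to the limit. ∎

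The useful feature of (1) is that the $g_r$ stay in one compact set, independent of $j$.

### 2.2 Dwork's congruence

As a first application, we recover the congruence of [Dwo73]. We include the proof because it is short and covers $p=2$.

Let $\varphi$ be the substitution $z\mapsto z^p$, $\log z\mapsto p\log z$. For $g\in\mathbb Z_p[[X]]$, the operator $g(p\theta)$ converges coefficientwise on $\mathbb Q_p[[z]][\log z]$, since $\theta$ preserves each $z^k\mathbb Z_p[\log z]$.

**Proposition 2.2** (Dwork). *For $a\in\mathcal P_n$, we have $\theta\tau_a\in\mathbb Z_p[[z]]$ and $\varphi(\tau_{\mathfrak Da})-p\tau_a\in p\mathbb Z_p[[z]]$.*

*Proof.* Set $b:=\mathfrak Da$. Take $j=1$ in Proposition 2.1, write $g_r=\sum_kg_{r,k}X^k$, and define
$$D:=\sum_{r=0}^{p-1}z^r\,\varphi\circ g_r(p\theta).$$
Summing (1) against $z^{pk+r+p\eta}$ gives $g_0(p\eta)\,y_a(p\eta)=D\,y_b(\eta)$. Hence
$$DF_b=F_a,\qquad DY_b=pY_a+p\,g_0'(0)F_a.$$
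Write $Y_b=F_b\ell$ with $\ell:=\log z+\tau_b$. The Leibniz rule gives $DY_b=\varphi(\ell)F_a+pR$, where
$$R:=\sum_{r=0}^{p-1}z^r\,\varphi\Big(\sum_{k\ge1}g_{r,k}\,p^{k-1}\sum_{i=1}^k\binom ki\,\theta^{k-i}F_b\cdot\theta^i\ell\Big).$$
Comparing the two expressions for $DY_b$, and then applying $\theta$, we find
$$\tau_a-\tfrac1p\varphi(\tau_b)=R/F_a-g_0'(0),\qquad\theta\tau_a=\varphi(\theta\tau_b)+\theta(R/F_a).\tag{3}$$

Suppose that $\theta\tau_b$ has $p$-integral coefficients in degrees less than $N$, for all $b\in\mathcal P_n$. Then $R$ has $p$-integral coefficients in degrees less than $pN$, and so does $\theta\tau_a$ by (3). The assumption holds for $N=1$. Therefore $\theta\tau_a$ and $R$ are $p$-integral, and the first equality in (3) concludes the proof. ∎

**Corollary 2.3.** *Let $c:\mathcal P_n\to\mathbb Z_p$ have finite support. Then $\exp\big(\sum_ac(a)\tau_a\big)$ is $p$-integral if and only if*
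$$\sum_ac(a)\,(\tau_a-\tau_{\mathfrak Da})\in p\mathbb Z_p[[z]].$$

*Proof.* For $S\in z\mathbb Q_p[[z]]$, the Dieudonné–Dwork lemma [DGS94, Ch. II] says that $\exp(S)$ is $p$-integral if and only if $\varphi(S)-pS\in p\mathbb Z_p[[z]]$. For $S=\sum_ac(a)\tau_a$, Proposition 2.2 gives
$$\varphi(S)-pS\equiv\varphi\Big(\sum_ac(a)(\tau_a-\tau_{\mathfrak Da})\Big)\pmod{p\mathbb Z_p[[z]]}.\qquad∎$$

### 2.3 From boundedness to a differential relation

From here to the end of Subsection 4.1, we assume $n\ge2$ and fix tuples $a^1,\dots,a^s\in\mathcal P_n$. We write $L_i$, $y_i$, $A_i$, $F_i$, $Y_i$, $\tau_i$ for the objects attached to $a^i$. To keep track of logarithms, we add
$$L_0:=\theta^2,\qquad y_0(\varepsilon):=z^\varepsilon,\qquad F_0:=1,\qquad Y_0:=\log z.$$

Let $V_i\subset\mathbb Q[[z]][\log z]$ be the solution space of $L_i$, and set $V:=V_0\otimes\cdots\otimes V_s$. We extend scalars when needed without changing notation. We put $u:=F_0\otimes\cdots\otimes F_s$, and we let $u_i$ be the tensor obtained from $u$ by replacing $F_i$ with $Y_i$.

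Define a linear map $w$, from $V$ to column vectors of length $\rho:=2n^s$, by
$$w(h_0\otimes\cdots\otimes h_s):=\big(\theta^{J_0}h_0\cdots\theta^{J_s}h_s\big)_J,$$
where $J$ runs over $\{0,1\}\times\{0,\dots,n-1\}^s$. Then $\theta w(v)=M\,w(v)$ for all $v\in V$, where $M$ is the Kronecker sum of the companion matrices of the $L_i$.

Finally, set $t:=z/(1-z)$. A solution $h$ of $L_a$ satisfies $\theta^nh=t\,P(\theta)h$, where $P(X)=\prod_i(X+a_i)-X^n$. Since $\theta t=t+t^2$, induction on $k$ gives polynomials $r_{k,i}$, independent of $h$, such that
$$\theta^kh=\sum_{i<n}r_{k,i}(t)\,\theta^ih,\qquad r_{k,i}\in\mathbb Z_{(p)}[t],\quad\deg r_{k,i}\le k.\tag{4}$$

**Proposition 2.4.** *Let $c_1,\dots,c_s\in\mathbb Z_p$ be such that $T:=\sum_{i=1}^sc_i\tau_i$ is bounded, and set $c_0:=-(c_1+\dots+c_s)$. There exist $\kappa\in\mathbb Z_p$ and a row vector $B$ with entries in $\mathbb Z_p[[pt]][z]$ such that*
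$$B\,w(v)=0\quad\text{and}\quad B\,w(u)\neq0,\qquad\text{where }v:=\sum_{i=0}^sc_iu_i-\kappa u.$$

*Proof.* Let $f=(f_0,\dots,f_{s-1})$ be a tuple of series $f_m=\sum_If_{m,I}X^I$ in $\mathbb Z_p[[X_1,\dots,X_s]]$. It defines a linear map on $V$ by
$$\langle f,\,h_0\otimes\cdots\otimes h_s\rangle:=h_0\sum_{m=0}^{s-1}z^m\sum_{I\in\mathbb N^s}f_{m,I}\,p^{|I|}\;\theta^{I_1}h_1\cdots\theta^{I_s}h_s .$$
The contribution of $I$ to any given coefficient of the result is $O(p^{|I|})$, uniformly in $f$. So the sum converges coefficientwise and depends continuously on $f$.

Set $\Phi:=F_1\cdots F_s$. Since $c_0+\dots+c_s=0$, we have
$$\prod_{i=0}^sy_i(c_i\varepsilon)=\sum_{k\in\mathbb N^s}z^{|k|}\prod_{i=1}^sA_i(k_i;c_i\varepsilon)\equiv\Phi+\varepsilon\,\Phi T\pmod{\varepsilon^2}.\tag{5}$$
Let $\Lambda$ be the section operator $\sum e_kz^k\mapsto\sum e_{pk}z^k$. Let $j\geq1$ be one of the infinitely many integers such that $\mathfrak D^j$ fixes every $a^i$. We substitute $\varepsilon=p^j\eta$ in (5) and apply $\Lambda^j$.

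Write $k_i=p^jl_i+r_i$ with $0\le r_i<p^j$. The terms that survive are those with $|r|=p^jm$ for some $m\in\{0,\dots,s-1\}$, and $z^{|k|}$ becomes $z^{|l|+m}$. Let $g_{i,r}$ be the series given by Proposition 2.1 for $a^i$, and put
$$f^{(j)}_m:=\sum_{|r|=p^jm}g_{1,r_1}(X_1)\cdots g_{s,r_s}(X_s).$$
Applying (1) to the $i$-th factor, with $c_i\eta$ in place of $\eta$, we obtain
$$\prod_{i=1}^sg_{i,0}(pc_i\eta)\cdot\Lambda^j\big(\Phi+p^j\eta\,\Phi T\big)\equiv\Big\langle f^{(j)},\,u+\eta\sum_{i=0}^sc_iu_i\Big\rangle\pmod{\eta^2}.$$
The first product is $1+\kappa_j\eta+O(\eta^2)$ with $\kappa_j\in\mathbb Z_p$. Identifying coefficients gives
$$\langle f^{(j)},u\rangle=\Lambda^j\Phi,\qquad\Big\langle f^{(j)},\,\sum_{i=0}^sc_iu_i-\kappa_ju\Big\rangle=p^j\Lambda^j(\Phi T).\tag{6}$$

By compactness, a subsequence of $(f^{(j)},\kappa_j)$ converges to some $(f,\kappa)$. The first series in (6) has constant term $1$, so $\langle f,u\rangle\ne0$. The second tends to $0$ because $\Phi T$ is bounded, so $\langle f,v\rangle=0$.

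It remains to reduce the derivatives using (4). The term of index $I$ becomes a combination of the entries of $w$, with coefficients that are polynomials in $t$ of degree at most $|I|$, divisible by $p^{|I|}$. The sums over $I$ therefore converge in $\mathbb Z_p[[pt]]$. Thus $\langle f,\cdot\rangle=B\,w(\cdot)$, with $B$ as required. ∎

## 3 Descent to rational coefficients

We set $x:=1-z$ and $\partial:=x\frac d{dx}=-\frac xz\theta$. The entries of the vector $B$ are meromorphic on the disc $|t|<p$. Since $t=1/x-1$, this is the region $|x|>1/p$ of the projective line. In this section we cross the missing disc around $x=0$.

We use three fields over $\mathbb C_p$:

- $K$, the fraction field of the power series in $t$ converging for $|t|<p$;
- $K_1$, the fraction field of the power series in $x$ converging for $|x|<1$;
- $K_A$, the fraction field of the Laurent series in $x$ converging for $1/p<|x|<1$.

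Both $K$ and $K_1$ are differential subfields of $K_A$. Expansion at $z=0$ also embeds $K$ in $\mathbb C_p((z))$.

### 3.1 The singular disc

We use Christol's transfer theorem [Chr84] (see also [DGS94, Ch. V–VI] and [Ked10, Ch. 13]) in the following form.

**Theorem 3.1** (Christol). *Let $A$ be a square matrix over $\mathbb Q(x)$ with no pole in $|x|<1$, such that the eigenvalues of $A(0)$ lie in $\mathbb Z_{(p)}$. Assume that the solutions of $\partial W=AW$ at a generic point of absolute value $1$ converge in the open unit disc around that point. Then there are an invertible matrix $U$ over $K_1$ and a constant matrix $C$ with rational eigenvalues such that $\partial U+UC=AU$.*

**Lemma 3.2.** *There are $U\in\mathrm{GL}_\rho(K_1)$ and a constant matrix $C$ with rational eigenvalues such that $\partial U+UC=-\frac xzMU$.*

*Proof.* This property is preserved by tensor products and by rational changes of basis, so we may treat each operator separately. The operator $L_0$ has the basis of solutions $1$, $\log(1-x)$ in $K_1$.

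The operator $L_a$ is Fuchsian with singularities $0,1,\infty$. Its exponents at $1$ are $0,\dots,n-2$ and $n-1-\sum_ia_i$. Hence the system satisfied by $(h,\partial h,\dots,\partial^{n-1}h)$ meets the conditions of Theorem 3.1 on poles and eigenvalues.

The condition at the generic point is well known, and we check it directly. By (4), the solutions of $L_a$ satisfy
$$\frac{z^k}{k!}\frac{d^kh}{dz^k}=\binom\theta kh=\sum_{i<n}R_{k,i}\,\theta^ih,\tag{7}$$
where $R_{k,i}\in\mathbb Q[t]$ has degree at most $k$. We must show that $\limsup_k\|R_{k,i}\|^{1/k}\le1$ for the Gauss norm.

Let $d$ be a common denominator of the $a_i$. For $m,k\geq1$, the coefficient of $\varepsilon^l$ in $A_a(m;\varepsilon)$ has absolute value at most $(dm)^l$, as one sees by factoring out $A_a(m;0)\in\mathbb Z_p$. For $m\ge0$, the coefficient of $\varepsilon^l$ in
$$\binom{m+\varepsilon}k=\sum_i\binom m{k-i}\binom\varepsilon i$$
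has absolute value at most $k^l$.

We apply (7) to the first $n$ coefficients of $y_a(\varepsilon)$ and keep the terms free of $\log z$. The Wronskian matrix becomes a matrix of series converging for $|z|<1$. Its determinant is a nonzero multiple of $(1-z)^{-\sum a_i}$, so its inverse converges there too. Solving for the $R_{k,i}$, we get, for every $\sigma<1$,
$$|R_{k,i}|_\sigma\le C_\sigma k^{n-1},\qquad\text{where }\Big|\sum e_mz^m\Big|_\sigma:=\max_m|e_m|\sigma^m.$$
Now $(1-z)^kR_{k,i}$ is a polynomial in $z$ of degree at most $k$, and $|1-z|_\sigma=\|1-z\|=1$. Hence $\|R_{k,i}\|\le C_\sigma k^{n-1}\sigma^{-k}$. We conclude by letting $\sigma$ tend to $1$. ∎

### 3.2 Spaces of relations

**Proposition 3.3.** *For every $v\in V\otimes\mathbb C_p$, the $K$-vector space*
$$\mathcal R:=\{B\in K^\rho:\ B\,w(v)=0\}$$
*has a basis with entries in $\mathbb C_p(z)$.*

*Proof.* We fix $\sigma\in|\mathbb C_p|$ with $1/p<\sigma<1$ and begin with two facts about our fields.

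First, $K\cap K_1=\mathbb C_p(x)$. Indeed, let $h$ lie in the intersection. By Weierstrass preparation, there are nonzero polynomials $P$ and $Q$ such that $P(x)h$ is a power series in $x$ converging for $|x|\le\sigma$, and $Q(1/x)h$ is a power series in $1/x$ converging for $|x|\ge\sigma$. The Laurent expansion of $P(x)Q(1/x)h$ on $|x|=\sigma$ is then finite in both directions, so $h$ is rational.

Second, suppose that $h\in K_A$ satisfies $\partial h=\lambda h+\mu$ with $\lambda,\mu\in\mathbb C_p$. Differentiation raises the order of a pole, so $h$ has no pole in the annulus. It therefore has a Laurent expansion on $|x|=\sigma$. Inspecting this expansion shows that the constants of $K_A$ are $\mathbb C_p$, that $\partial h=1$ has no solution, and that $x$ is not a proper power in $K_A$.

Take $U$ and $C$ as in Lemma 3.2, and let $d$ be a common denominator of the eigenvalues of $C$. Form the differential fields
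$$\Omega:=K_A(x^{1/d},\log x),\qquad\Omega_0:=\mathbb C_p(x^{1/d},\log x),$$
where $\log x$ is an indeterminate with $\partial\log x=1$. By the second fact, $x^{1/d}$ has degree $d$ over $K_A$. Taking traces shows that $\partial h=1$ still has no solution in $K_A(x^{1/d})$. Hence the constants of $\Omega$ are $\mathbb C_p$. The $K_A$-automorphisms $x^{1/d}\mapsto\zeta x^{1/d}$, with $\zeta^d=1$, and $\log x\mapsto\log x+1$ show that
$$\Omega_0\cap K_A=\mathbb C_p(x).$$

Differentiating a relation, we see that $\mathcal R$ is stable under $B\mapsto\theta B+BM$. By Lemma 3.2, the space $\mathcal R':=(\mathcal R\otimes_KK_A)\,U$ is then stable under $B\mapsto\partial B+BC$. Over $\Omega$, this connection has a basis of horizontal vectors with entries in $\Omega_0$, namely the rows of $x^{-C}$. Every stable subspace of $\Omega^\rho$ is spanned by constant combinations of these rows.

The reduced echelon basis of a subspace does not change under extension of scalars. That of $\mathcal R'$ therefore has entries in $\Omega_0\cap K_A=\mathbb C_p(x)$. Multiplying by $U^{-1}$, we get a basis of $\mathcal R\otimes_KK_A$ with entries in $K_1$. So the reduced echelon basis of $\mathcal R$ has entries in $K\cap K_1=\mathbb C_p(z)$. ∎

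## 4 Monodromy and integrality

### 4.1 Separating the parameters

In this subsection the scalars are complex. The group $\pi:=\pi_1(\mathbb C\setminus\{0,1\})$ acts on each $V_i$, hence on $V$. It is generated by loops $\gamma_0,\gamma_1,\gamma_\infty$ with product $1$. We write $\mathbf e(\xi):=\exp(2\pi\sqrt{-1}\,\xi)$.

The monodromy representation of $L_a$ is irreducible, because no $a_i$ is an integer [BH89, Prop. 3.3]. The loop $\gamma_0$ multiplies $y_a(\varepsilon)$ by $\mathbf e(\varepsilon)$, so it acts as a single unipotent Jordan block. The eigenvalues of $\gamma_1$ are $1$, repeated $n-1$ times, and $\mathbf e(-\sum a_i)$. Those of $\gamma_\infty$ are the $\mathbf e(a_i)$.

**Lemma 4.1.** *Assume that $a^1,\dots,a^s$ are pairwise inequivalent. Let $Z\subset V$ be a $\pi$-stable subspace containing a vector $v=\sum_{i=0}^sc_iu_i-\kappa u$, with $c_i\ne0$ for some $i\ge1$. Then $u\in Z$.*

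*Proof.* Let $\mathcal G$ be the Zariski closure of the image of $\pi$ in $\prod_{i\ge1}\mathrm{GL}(V_i)$. It has a faithful semisimple representation, so it is reductive. Let $\mathfrak g$ be the derived algebra of its Lie algebra; it is semisimple. The commutator subgroup of $\pi$ acts trivially on $V_0$ and has dense image in $[\mathcal G,\mathcal G]$. Hence $Z$ is stable under $\mathfrak g$, acting by zero on $V_0$.

The logarithm $N$ of $\gamma_0$ is a nilpotent element of $\mathrm{Lie}\,\mathcal G$, so it lies in $\mathfrak g$. By the Jacobson–Morozov theorem, it belongs to an $\mathfrak{sl}_2$-triple $(N,H,N')$ in $\mathfrak g$. We choose a Cartan subalgebra containing $H$, and simple roots that are nonnegative on $H$. By Dynkin's theorem, $\alpha(H)\in\{0,1,2\}$ for every simple root $\alpha$ (see [CM93, Ch. 3] for both theorems). We write $e_\alpha$ for a root vector.

Fix $i\ge1$. The kernel of $N$ on $V_i$ is the line spanned by $F_i$, so $V_i$ is irreducible under the triple, hence under $\mathfrak g$. The eigenvalues $n-1,n-3,\dots,1-n$ of $H$ are simple, and their eigenlines are the weight spaces of $\mathfrak g$. The first line is spanned by $F_i$, which is a highest weight vector, say of weight $\lambda_i$. The first two lines span $\ker N^2=\langle F_i,Y_i\rangle$.

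Let $\alpha$ be a simple root with $\langle\lambda_i,\alpha^\vee\rangle>0$. Then $\lambda_i-\alpha$ is a weight of $V_i$, and its value on $H$ is at least $n-3$. It must be the weight of the second line. So there is exactly one such root, which we call $\alpha_i$, and $\lambda_i$ is a positive multiple of the corresponding fundamental weight. Moreover, for a simple root $\alpha$,
$$e_\alpha F_i=0,\qquad e_\alpha Y_i=0\ \text{ if }\alpha\ne\alpha_i,\qquad e_{\alpha_i}Y_i\in\mathbb C^\times F_i.\tag{8}$$

We claim that the $\alpha_i$ are distinct. Suppose that $\alpha_i=\alpha_j$, and write $a=a^i$, $b=a^j$. By Weyl's formula, the dimension of an irreducible module increases strictly along the multiples of a fundamental weight. Since $V_i$ and $V_j$ have the same dimension, $\lambda_i=\lambda_j$. Thus $\mathrm{Hom}_{\mathfrak g}(V_j,V_i)$ is a line, stable under $\mathcal G$, and $V_i\simeq V_j\otimes\chi$ for a character $\chi$ of $\pi$.

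Unipotency gives $\chi(\gamma_0)=1$. Set $\zeta:=\chi(\gamma_1)=\chi(\gamma_\infty)^{-1}$. If $\zeta=1$, the eigenvalues of $\gamma_\infty$ give $a=b$. If $\zeta\ne1$, the eigenvalues of $\gamma_1$ force $n=2$ and $\zeta=\mathbf e(b_1+b_2)$. Those of $\gamma_\infty$ then give $a=1-b$. In both cases $a\sim b$, so $i=j$, as claimed.

Finally, take $i\ge1$ with $c_i\ne0$. By (8) and the claim, $e_{\alpha_i}v$ is a nonzero multiple of $u$, and it lies in $Z$. ∎

### 4.2 The integrality criterion

**Theorem 4.2.** *Let $n\ge2$ and let $a^1,\dots,a^s\in\mathcal P_n$ be pairwise inequivalent. If $c_1,\dots,c_s\in\mathbb Q_p$ are not all zero, then $\sum_ic_i\tau_{a^i}$ is not bounded.*

*Proof.* Assume that the sum is bounded. After scaling, the $c_i$ lie in $\mathbb Z_p$. Proposition 2.4 gives $v=\sum_{i=0}^sc_iu_i-\kappa u$ and a vector $B\in K^\rho$ with
$$B\,w(v)=0,\qquad B\,w(u)\ne0.$$
Expanding $B$ in the basis of Proposition 3.3, we find a vector with the same two properties and with entries in $\mathbb C_p(z)$. We call it $B$ again.

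The $c_i$, the number $\kappa$ and the coefficients of $B$ generate a finitely generated field, which we embed in $\mathbb C$. The series occurring in $w$ have rational coefficients and converge near $0$. So both properties hold for complex analytic functions.

Since $B$ is rational, analytic continuation shows that
$$Z:=\{v'\in V\otimes\mathbb C:\ B\,w(v')=0\}$$
is stable under $\pi$. It contains $v$ but not $u$, which contradicts Lemma 4.1. ∎

**Theorem 4.3.** *Let $n\ge2$, let $c:\mathcal P_n/\!\sim\ \to\mathbb Z_p$ have finite support, and set*
$$E:=\prod_a(q_a/z)^{c(a)}=\exp\Big(\sum_ac(a)\tau_a\Big).$$
*If $c\circ\mathfrak D=c$, then $E$ is $p$-integral. Otherwise, the $p$-adic radius of convergence of $E$ is less than $1$.*

*Proof.* We have
$$\sum_ac(a)(\tau_a-\tau_{\mathfrak Da})=\sum_a\big(c(a)-c(\mathfrak D^{-1}a)\big)\tau_a.$$
This sum vanishes if $c\circ\mathfrak D=c$, and it is unbounded otherwise by Theorem 4.2. By Corollary 2.3, the series $E$ is $p$-integral exactly in the first case.

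Suppose now that $E$ converges for $|z|<1$. Its logarithmic derivative is $p$-integral by Proposition 2.2, so $E$ has no zero in this disc. Its Newton polygon therefore has no negative slope. Since $E(0)=1$, the series $E$ is $p$-integral, and we are in the first case. ∎

We can now prove the conjecture.

**Theorem 4.4.** *Let $n\ge1$ and $a\in\mathcal P_n$. The mirror map $q_a$ is $p$-integral if and only if $\mathfrak Da=a$, or $n=2$ and $\mathfrak Da=1-a$. In all other cases there is $\delta>0$ such that the coefficient of $z^k$ in $q_a$ has $p$-adic valuation at most $-\delta k$ for infinitely many $k$.*

*Proof.* For $n\ge2$, apply Theorem 4.3 to the indicator function of the class of $a$.

Let $n=1$. Sufficiency follows from Corollary 2.3. For necessity, note that $F_a=(1-z)^{-a}$ and $L_aY_a=1$, so
$$1+\theta\tau_a=(1-z)^{a-1}.$$
If $q_a$ is $p$-integral, Corollary 2.3 gives $(1-z)^{a-\mathfrak Da}\equiv1\pmod p$. If $a-\mathfrak Da$ had finite valuation $h$, the coefficient of $z^{p^h}$ on the left would be a unit. Hence $\mathfrak Da=a$. The assertion on valuations follows from the second paragraph of the proof of Theorem 4.3, which is valid for every $n$. ∎

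### 4.3 Two examples

Take $a=(\frac17,\frac27,\frac47)$ and $p\ne7$. If $p\equiv1,2,4\pmod7$, then $\mathfrak Da=a$ and $q_a$ is $p$-integral. For all other $p$, including $3$ and $5$, the Dwork map exchanges $a$ and $1-a$. Theorem 4.3 then says that $(q_a/z)^c(q_{1-a}/z)^{c'}$, with $c,c'\in\mathbb Z_p$, is $p$-integral if and only if $c=c'$.

The first denominator can appear arbitrarily late. Fix $p$ and $n\ge2$, and take
$$a=(\gamma,\dots,\gamma),\qquad\gamma=\frac{p^{m-1}}{p^m-1},\qquad m\ge3.$$
Then $\mathfrak D\gamma=\gamma/p$ differs from $\gamma$ and from $1-\gamma$, so $q_a$ is not $p$-integral. On the other hand, the coefficients of $q_a$ are polynomials in $\gamma$, and $q_a=z$ when $\gamma=0$. As $m$ grows, $\gamma$ tends to $0$ in $\mathbb Z_p$. Hence any prescribed number of initial coefficients of $q_a$ are $p$-integral once $m$ is large.
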